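\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
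\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Murphy's law for toric vector bundles on projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a projective toric variety of dimension at least four. We show that the moduli space of framed toric vector bundles on this one variety satisfies Murphy's law in the sense of Vakil. More precisely, every affine scheme of finite type over $\ZZ$ is the image of an open subscheme of the moduli space under a smooth morphism. For $X=\PP^d$ the bundles can be taken to be slope stable. We also prove Murphy's law for stable toric bundles of rank three on smooth projective toric fourfolds. The bundles on $X$ are obtained from monads of line bundles, whose zero patterns are read off from lattice points and homothets of a moment polytope.
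\end{abstract}

\section{Introduction}

A toric vector bundle is a vector bundle on a toric variety together with a lift of the torus action. Klyachko \cite{Kl} described such a bundle by one filtration of a vector space for each ray of the fan. A toric bundle on $\PP^4$, for instance, amounts to five filtrations, any four of which can be split simultaneously. Payne \cite{Pa} constructed a fine moduli scheme $\M(X)$ over $\ZZ$ for toric bundles on $X$ with a framing of one fibre. We ask how singular this scheme can be. The standard way to say that there is no restriction is due to Vakil \cite{Va}.

\begin{definition}
Two pointed schemes have the same \emph{singularity type} if they are connected by a chain of smooth morphisms of pointed schemes, in either direction. A scheme satisfies \emph{Murphy's law} if it has a point of each singularity type of finite type over $\ZZ$.
\end{definition}

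Payne proved Murphy's law for toric bundles of rank three when $X$ ranges over the smooth quasi-affine toric varieties, or over the $\QQ$-factorial quasi-projective toric fourfolds \cite[Theorem 4.1]{Pa}. Answering a question of Payne, N{\o}dland \cite{No} proved it when $X$ ranges over the smooth projective toric varieties. In these results the variety depends on the singularity: the fan is built from a configuration of points and lines, which are placed on its rays. They leave open whether Murphy's law holds on a \emph{fixed} toric variety, in particular on projective space, where there are only $d+1$ rays. The closest result on a fixed variety is that of Schmiermann \cite{Sc}, who proved Murphy's law for the torus-fixed locus of the Quot scheme of points in dimension at least four. The sheaves occurring there are not locally free.

Our main result settles the question for every projective toric variety of dimension at least four, smooth or not.

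\begin{theorem}\label{thm:main}
Let $X$ be a projective toric variety of dimension $d\geq 4$, and let $Y$ be an affine scheme of finite type over $\ZZ$.
\begin{enumerate}
\item There are an open subscheme $U\subseteq \M(X)$ and a smooth surjective morphism $U\to Y$. In particular, $\M(X)$ satisfies Murphy's law.
\item If $X=\PP^d$, then $U$ can be chosen so that all its geometric points are slope stable bundles.
\end{enumerate}
\end{theorem}

The rank of these bundles depends on $Y$. This cannot be avoided, since on a fixed variety and in a fixed rank there are only finitely many possible systems of rank conditions on the filtrations. If the variety may vary, then one can fix both the rank and the dimension. The next theorem combines the bound on the dimension in \cite{Pa} with the smoothness and projectivity in \cite{No}, and adds stability.

\begin{theorem}\label{thm:rank3}
Let $Y$ be an affine scheme of finite type over $\ZZ$. There is a smooth projective toric fourfold $X$ with the following property. For every polarization of $X$, there is an open subscheme $U\subseteq\M(X)$, consisting of slope stable bundles of rank three, with a smooth surjective morphism $U\to Y$.
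\end{theorem}

We prove nothing about dimension at most three. Remark~\ref{rem:three} locates the step at which the argument needs $d\geq4$.

\subsection{Proof overview}

By Mn\"ev's universality theorem, it suffices to treat schemes of configurations of points in $\PP^2$. We do not place the points on the rays of the fan. Instead, they become the columns of the map $\beta$ in an equivariant monad
\[
\cA\xrightarrow{\ \alpha\ }\cB\xrightarrow{\ \beta\ }\cC .
\]
The relevant summands of $\cB$ are indexed by lattice points, and those of $\cA$ by homothets of a moment polytope. The equation $\beta\alpha=0$ imposes linear dependences among the columns that lie in a common homothet.

Arbitrary subsets of a set of lattice points cannot be cut out by homothets. We therefore repeat each point of the configuration along a connected set, and bring these sets together only where a dependence is wanted. This is possible because graphs embed in $\RR^3$. The technique of spreading a subspace over a connected set of weights is taken from \cite{Sc}.

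For $d\geq4$, every deformation of the cohomology bundle comes from a deformation of the monad. This gives the first part of Theorem~\ref{thm:main}. To obtain stability on $\PP^d$, we pass to a syzygy bundle and then change the integers at which its filtrations jump. The latter operation does not change the moduli scheme.

Section~\ref{sec:toric} collects the facts about toric bundles that we use. Section~\ref{sec:conf} treats configurations and their encoding by homothets, and Section~\ref{sec:monad} constructs the monads. The theorems are proved in Section~\ref{sec:appl}.

\subsection{Notation and conventions}

Toric varieties are normal and are defined over $\ZZ$ by their fans. We write $T$ for the torus and $X_R$ for the base change of $X$ to a ring $R$. Bundles and their morphisms are equivariant unless stated otherwise. Accordingly, $\Hom$ and $\Ext^i$ between toric bundles denote the $T$-invariant parts of the usual groups. A subbundle is a subsheaf with locally free quotient. A \emph{small extension} is a surjection $R'\to R$ of finite local rings whose kernel is killed by the maximal ideal.

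\section{Toric vector bundles and their moduli}\label{sec:toric}

\subsection{Filtrations}

Let $\cE$ be a toric bundle on $X$, with fibre $E$ at the identity of $T$. Each ray $\rho$ gives a decreasing filtration $E^\rho(i)$ of $E$. We use the convention that the filtration of $\OO(\sum a_\rho D_\rho)$ on $\rho$ is nonzero exactly for $i\leq a_\rho$. Morphisms of toric bundles are the linear maps that preserve all filtrations, and a toric subbundle carries the induced filtrations \cite{Kl}.

On the chart of a cone $\sigma$, the bundle splits into line bundles. These determine a multiset of integral linear functions on $\sigma$. The collection $\Psi$ of these multisets is equivalent to the equivariant Chern class of $\cE$.

\begin{theorem}[{\cite[Theorem 1.1 and Section 3]{Pa}}]\label{thm:payne}
Toric bundles of rank $r$ with given $\Psi$, together with a basis of $E$, have a fine moduli scheme $\M_\Psi$ of finite type over $\ZZ$. It is the locally closed subscheme of a product of flag varieties, one for each ray, defined by the following rank conditions. For rays $\rho_1,\dots,\rho_s$ of a common cone, each intersection $\bigcap_j E^{\rho_j}(i_j)$ is a subbundle of the rank prescribed by $\Psi$.
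\end{theorem}

We put $\M(X)=\coprod_\Psi\M_\Psi$. The following notion lets us work with convenient families instead of the moduli scheme.

\begin{definition}\label{def:real}
Let $S$ be of finite type over $\ZZ$, and let $\cE$ be a family of toric bundles on $X$ over $S$ with constant $\Psi$. We say that $\cE$ \emph{realizes} $Y$ if there is a smooth surjective morphism $f\colon S\to Y$ such that the following hold.
\begin{enumerate}
\item For a small extension $R'\to R$ and $s\in S(R)$, every lift of $\cE_s$ to a toric bundle on $X_{R'}$ is induced by a lift of $s$ to $S(R')$.
\item If $R$ is of finite type over $\ZZ$ and $s_1,s_2\in S(R)$ satisfy $\cE_{s_1}\cong\cE_{s_2}$, then $f(s_1)=f(s_2)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:descent}
If $\cE$ realizes $Y$, then its members, with arbitrary framings, form an open subscheme $U\subseteq\M(X)$, and there is a smooth surjective morphism $U\to Y$.
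\end{lemma}
\begin{proof}
Let $S'\to S$ be the $\GL_r$-torsor of framings. By the first condition and the infinitesimal criterion, the classifying morphism $S'\to\M_\Psi$ is smooth. Its image $U$ is therefore open. By the second condition, the two maps $S'\times_US'\to Y$ induced by $f$ agree. Hence $S'\to Y$ descends to a morphism $U\to Y$. This morphism is smooth and surjective, because it is so after composition with the smooth cover $S'\to U$.
\end{proof}

\subsection{Weights and stability}

In this subsection $X$ is smooth and projective. A \emph{step} of $\cE$ is a pair $(\rho,W)$, where $W$ is a proper nonzero subspace occurring in the filtration $E^\rho$. Its \emph{weight} $w(\rho,W)$ is the number of integers $i$ with $E^\rho(i)=W$.

The primitive generators of a smooth cone are part of a lattice basis, so a linear function on the cone can take arbitrary integer values on them. We may thus move the jumps of each filtration by a strictly increasing function, keeping the subspaces. This replaces $\Psi$ by another collection $\Psi'$ with the same rank conditions. It gives an isomorphism $\M_\Psi\cong\M_{\Psi'}$ compatible with changes of framing. We call this \emph{reweighting}. Any positive integer weights can be obtained in this way, and a reweighted family realizes the same schemes as the original one.

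For subspaces $F,W\subseteq E$ with $F\neq0$, put
\[
\delta_W(F)=\frac{\dim (F\cap W)}{\dim F}-\frac{\dim W}{\dim E}.
\]
The following criterion goes back to Klyachko; see also \cite{Ko}.

\begin{lemma}\label{lem:stab}
Fix a polarization of $X$ and an algebraically closed field. A toric bundle $\cE$ is slope stable, as an ordinary vector bundle, if and only if
\begin{equation}\label{eq:stab}
\sum_{(\rho,W)}w(\rho,W)\deg(D_\rho)\,\delta_W(F)<0
\end{equation}
for every proper nonzero subspace $F\subset E$.
\end{lemma}
\begin{proof}
Saturated $T$-invariant subsheaves correspond to subspaces $F$ with the induced filtrations. The left side of \eqref{eq:stab} is the slope of this subsheaf minus the slope of $\cE$. By Borel's fixed point theorem applied to the Quot scheme, any subsheaf specializes to an invariant one with the same rank and degree. Saturation does not lower the degree.
\end{proof}

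\subsection{Line bundles}\label{sec:line}

Now let $X$ be any projective toric variety of dimension $d$. Choose a lattice polytope $\Delta\subset\RR^d$ defining an ample line bundle $L$ on $X$. The section ring of $L$ is the semigroup ring with basis
\[
s_{n,u},\qquad n\geq0,\quad u\in n\Delta\cap\ZZ^d .
\]
For $(n,u)\in\ZZ\times\ZZ^d$, let $\OO(n,u)$ be the toric line bundle obtained by shifting the grading of this ring by $(n,u)$. Its underlying line bundle is $L^n$. Over any ring $R$,
\begin{equation}\label{eq:hom}
\Hom\bigl(\OO(n,u),\OO(n',u')\bigr)=
\begin{cases}
R\cdot s_{n'-n,\,u'-u}&\text{if $n'\geq n$ and $u'-u\in(n'-n)\Delta$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
For $N\geq1$, the sections $s_{N,Nv}$, with $v$ a vertex of $\Delta$, have no common zero.

Normal semigroup rings over a field are Cohen--Macaulay \cite{Ho}. Together with cohomology and base change, this gives
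\begin{equation}\label{eq:van}
H^i(X_R,L^n)=0\qquad\text{for all $R$, all $n\in\ZZ$ and $0<i<d$.}
\end{equation}

\section{Configuration schemes}\label{sec:conf}

Write $[n]=\{1,\dots,n\}$, and let $\rk$ be the rank function of a simple matroid of rank three on $[n]$.

\begin{definition}
The \emph{configuration scheme} $\Conf\subseteq(\PP^2)^n$ parametrizes line subbundles $L_1,\dots,L_n\subset\OO^3$ such that, for each $I\subseteq[n]$, the sum $\sum_{j\in I}L_j$ is a subbundle of rank $\rk(I)$.
\end{definition}

Equivalently, the determinant of a triple is invertible if the triple is a basis of the matroid, and is zero otherwise.

\begin{theorem}[Mn\"ev \cite{Mn}, Lafforgue {\cite[Th\'eor\`eme I.14]{La}}]\label{thm:mnev}
Let $Y$ be an affine scheme of finite type over $\ZZ$. There is a matroid as above such that $\PGL_3$ acts freely on $\Conf$, with quotient an open subscheme of some $Y\times\mathbb{A}^N$ that surjects onto $Y$.
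\end{theorem}

See \cite{LV} for an account of the local statement. We only use that there is a smooth surjective $\PGL_3$-invariant morphism $\Conf\to Y$. Requiring the matroid to be simple is no restriction, since deleting a repeated point does not change $\Conf$.

A \emph{lattice homothet} of $\Delta$ is a polytope $u+m\Delta$ with $u\in\ZZ^d$ and $m\in\ZZ_{>0}$. Rational homothets are defined in the same way.

\begin{lemma}\label{lem:hom}
Let $\Delta\subset\RR^d$ be a $d$-dimensional lattice polytope with $d\geq3$. There are a finite set $P\subset\ZZ^d$, a surjection $c\colon P\to[n]$ and lattice homothets $\Delta_1,\dots,\Delta_s$ of $\Delta$ such that the sets $P_i=P\cap\Delta_i$ are nonempty and have the following properties.
\begin{enumerate}
\item For every $I\subseteq[n]$ with $|I|\geq2$, there is an $i$ with $c(P_i)=I$.
\item Any two points of $c^{-1}(j)$ are joined by a sequence of points in which consecutive points lie in a common set $P_i$ with $c(P_i)=\{j\}$.
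\end{enumerate}
\end{lemma}
\begin{proof}
It is enough to find rational points and rational homothets, since a dilation clears the denominators.

Choose rational points $z_j$ for $j\in[n]$ and $z_I$ for $|I|\geq2$, no four of them coplanar. The segments $[z_j,z_I]$ with $j\in I$ then meet only in common endpoints. For each $I$, choose a small rational homothet $D_I$ which has $z_I$ in its interior and meets only the segments ending at $z_I$. For $j\in I$, choose a rational point $z_{I,j}\neq z_I$ of $[z_j,z_I]\cap D_I$. The sets
\[
K_j=\bigcup_{I\ni j}[z_j,z_{I,j}]
\]
are compact, connected and pairwise disjoint.

Subdivide the segments $[z_j,z_{I,j}]$ at rational points, so finely that each piece lies in a rational homothet which misses $K_{j'}$ for all $j'\neq j$. Let $P$ be the set of endpoints of the pieces, and let $c$ take the value $j$ on $P\cap K_j$. The homothets $D_I$ give the first property, and the homothets around the pieces give the second.
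\end{proof}

\section{Monads with prescribed singularities}\label{sec:monad}

Fix $X$ and $\Delta$ as in Section~\ref{sec:line}, with $d\geq4$. Fix a matroid as in Section~\ref{sec:conf} and data as in Lemma~\ref{lem:hom}. Write $\Delta_i=u_i+n_i\Delta$, and put
\[
m_i=|P_i|-\rk\bigl(c(P_i)\bigr)\geq0 .
\]
Choose $n_0\geq1$ and $u_0\in\ZZ^d$ with $u_0-P\subset n_0\Delta$. Choose an integer $N$ such that $N>n_0+n_i$ for all $i\geq1$. Define
\[
\cA=\bigoplus_{i=1}^s\OO(-n_i,u_i)^{m_i},\qquad
\cB^0=\bigoplus_{b\in P}\OO(0,b),\qquad
\cC=\OO(n_0,u_0)^3,
\]
and, with $v$ running over the vertices of $\Delta$,
\[
\cB^+=\bigoplus_v\cA\otimes\OO(N,Nv),\qquad
\cB^-=\bigoplus_v\cC\otimes\OO(-N,-Nv),\qquad
\cB=\cB^-\oplus\cB^0\oplus\cB^+ .
\]
The summands of $\cB^+$ have degree greater than $n_0$. Those of $\cB^-$ have degree less than every $-n_i$. By \eqref{eq:hom},
\begin{equation}\label{eq:zero}
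\Hom(\cB^+,\cC)=0,\qquad\Hom(\cA,\cB^-)=0 .
\end{equation}

Thus a map $\alpha\colon\cA\to\cB$ over $R$ consists of matrices $\alpha_i\colon R^{m_i}\to R^{P_i}$ and a map $\alpha^+\colon\cA\to\cB^+$. A map $\beta\colon\cB\to\cC$ consists of vectors $\beta_b\in R^3$ for $b\in P$ and a map $\beta^-\colon\cB^-\to\cC$. Let $\beta_{P_i}\colon R^{P_i}\to R^3$ be the matrix with columns $\beta_b$ for $b\in P_i$. Then $\beta\alpha=0$ is equivalent to
\begin{equation}\label{eq:rel}
\beta_{P_i}\,\alpha_i=0\qquad(1\leq i\leq s).
\end{equation}

Choose $b_j\in c^{-1}(j)$ for each $j\in[n]$. Inside the affine scheme of solutions $(\alpha,\beta)$ of \eqref{eq:rel}, let $S$ be the open subscheme defined by the following conditions at each point:
\begin{itemize}
\item $\alpha$ is injective and $\beta$ is surjective on every fibre;
\item each $\alpha_i$ is injective and each $\beta_b$ is nonzero;
\item for each $I\subseteq[n]$, the vectors $\beta_{b_j}$ with $j\in I$ have rank at least $\rk(I)$.
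\end{itemize}
Over $S$ we get a family of toric bundles $\cE=\ker\beta/\im\alpha$. Its equivariant Chern class is constant, being determined by $\cA$, $\cB$ and $\cC$.

\begin{lemma}\label{lem:conf}
The lines spanned by the vectors $\beta_{b_j}$ define a smooth surjective morphism $S\to\Conf$.
\end{lemma}
\begin{proof}
Consider an $R$-point of $S$. By \eqref{eq:rel}, the map $\beta_{P_i}$ factors through $\coker\alpha_i$, which is locally free of rank $\rk(c(P_i))$.

Suppose that $c(P_i)=\{j\}$. Then this rank is one, so the vectors $\beta_b$ with $b\in P_i$ all generate the same line subbundle of $R^3$. By the second part of Lemma~\ref{lem:hom}, the line $L_j=R\beta_b$ is independent of $b\in c^{-1}(j)$.

Now let $c(P_i)=I$ be arbitrary. The map $\coker\alpha_i\to R^3$ has image $\sum_{j\in I}L_j$. Its rank is at least $\rk(I)$ at every point, so it is the inclusion of a subbundle of rank $\rk(I)$. By the first part of Lemma~\ref{lem:hom}, the tuple $(L_j)$ is an $R$-point of $\Conf$.

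Conversely, a lift of an $R$-point $(L_j)$ of $\Conf$ to $S$ consists of
\begin{itemize}
\item a generator $\beta_b$ of $L_{c(b)}$ for each $b\in P$;
\item a basis $\alpha_i$ of $\ker\beta_{P_i}$, which is a subbundle of rank $m_i$, for each $i$;
\item maps $\alpha^+$ and $\beta^-$, subject only to the first open condition above.
\end{itemize}
So $S$ is open in a vector bundle over a torsor over $\Conf$ under a product of general linear groups. Hence it is smooth over $\Conf$. The open condition holds when $\alpha^+$ and $\beta^-$ are given by the sections $s_{N,Nv}$, which proves surjectivity.
\end{proof}

In the next two proofs we put $\cK=\ker\beta$ and use the sequences
\begin{equation}\label{eq:display}
0\to\cA\to\cK\to\cE\to0,\qquad 0\to\cK\to\cB\to\cC\to0 .
\end{equation}
By \eqref{eq:van}, the groups $\Ext^1$, $\Ext^2$ and $\Ext^3$ between any two of $\cA,\cB,\cC$ vanish. The long exact sequences of \eqref{eq:display} then give, over any base ring,
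\begin{equation}\label{eq:ext}
\Ext^1(\cK,\cB)=\Ext^1(\cK,\cA)=\Ext^2(\cK,\cA)=\Ext^2(\cE,\cA)=0 .
\end{equation}
The arguments are equivariant versions of the usual comparison between a monad and its cohomology; compare \cite[Section II.4.1]{OSS}.

\begin{lemma}\label{lem:lift}
The family $\cE$ satisfies the first condition of Definition~\ref{def:real}.
\end{lemma}
\begin{proof}
Let $R'\to R$ be a small extension with kernel $J$ and residue field $k$. Take a point of $S(R)$, with cohomology bundle $\cE_R$, and a lift $\cE'$ of $\cE_R$.

The obstruction to lifting the class of the first sequence in \eqref{eq:display} to $\Ext^1(\cE',\cA_{R'})$ lies in $\Ext^2(\cE_k,\cA_k)\otimes J=0$. So this sequence lifts to a sequence
\[
0\to\cA_{R'}\to\cK'\to\cE'\to0 .
\]
The inclusion $\cK_R\to\cB_R$ lifts to a map $\cK'\to\cB_{R'}$, because $\Ext^1(\cK_k,\cB_k)=0$. This map is injective on fibres, so its cokernel is a toric bundle lifting $\cC_R$. Since $\Ext^1(\cC_k,\cC_k)=0$, the cokernel is isomorphic to $\cC_{R'}$ by an isomorphism which reduces to the identity.

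We have lifted $(\alpha,\beta)$ to a monad with cohomology $\cE'$. It lies in $S(R')$, since the conditions defining $S$ are open.
\end{proof}

\begin{lemma}\label{lem:iso}
If two points of $S(R)$ have isomorphic cohomology bundles, then their images in $\Conf(R)$ differ by an element of $\GL_3(R)$.
\end{lemma}
\begin{proof}
Let the points be $(\alpha,\beta)$ and $(\alpha',\beta')$, with bundles $\cK,\cE$ and $\cK',\cE'$. An isomorphism $\cE\to\cE'$ lifts to a map $\cK\to\cK'$ by \eqref{eq:ext}. This map extends to an endomorphism $f_\cB$ of $\cB$, since $\Ext^1(\cC,\cB)=0$. We obtain an endomorphism $f_\cC$ of $\cC$, that is, a $3\times3$ matrix, with $f_\cC\beta=\beta'f_\cB$.

We claim that $f_\cC$ is invertible. Let $g_\cB$ and $g_\cC$ be obtained in the same way from the inverse isomorphism. The restriction of $g_\cB f_\cB-1$ to $\cK$ factors through $\cA$. As $\Ext^1(\cC,\cA)=0$, it is the restriction of $\alpha h$ for some $h\colon\cB\to\cA$. Hence
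\[
g_\cB f_\cB-1=\alpha h+h'\beta
\]
for some $h'\colon\cC\to\cB$. Applying $\beta$ gives $g_\cC f_\cC-1=\beta h'$. For degree reasons $h'$ takes values in $\cB^+$, on which $\beta$ vanishes by \eqref{eq:zero}. So $g_\cC f_\cC=1$.

By \eqref{eq:hom}, the map $f_\cB$ sends $\OO(0,b)$ into $\OO(0,b)\oplus\cB^+$. Therefore $f_\cC\beta_b=\lambda_b\beta'_b$ for some $\lambda_b\in R$. The left side is nowhere zero, so $\lambda_b$ is a unit.
\end{proof}

\begin{proposition}\label{prop:real}
On a projective toric variety of dimension at least four, every affine scheme $Y$ of finite type over $\ZZ$ is realized by a family of toric bundles.
\end{proposition}
\begin{proof}
Take the matroid from Theorem~\ref{thm:mnev}, and let $f$ be the composite $S\to\Conf\to Y$. It is smooth and surjective by Lemma~\ref{lem:conf}. The two conditions of Definition~\ref{def:real} follow from Lemmas~\ref{lem:lift} and~\ref{lem:iso}.
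\end{proof}

\begin{remark}\label{rem:three}
The scheme $S$ can also be built for $d=3$, and Lemmas~\ref{lem:conf} and~\ref{lem:iso} remain true. However, $\Ext^3(\cC,\cA)$ need not vanish, and it can contribute to $\Ext^2(\cE,\cA)$. The proof of Lemma~\ref{lem:lift} then does not apply.
\end{remark}

\section{Applications}\label{sec:appl}

\subsection{A fixed toric variety}

The first part of Theorem~\ref{thm:main} follows from Proposition~\ref{prop:real} and Lemma~\ref{lem:descent}. Particular choices of $Y$ give the following consequences.

\begin{corollary}
Let $X$ be a projective toric variety of dimension at least four.
\begin{enumerate}
\item For every prime $p$ and every $e\geq1$, there is a toric bundle on $X$ over a finite field $k$ of characteristic $p$ which lifts, as a toric bundle, to $W_e(k)$ but not to $W_{e+1}(k)$.
\item Every integral variety over $\QQ$ is the target of a dominant rational map from an irreducible component of $\M(X)_\QQ$. In particular, some components are not unirational.
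\end{enumerate}
\end{corollary}
\begin{proof}
For the first statement, take $Y=\Spec\ZZ/p^e$ and a closed point of $U$. It lifts to $W_e(k)$ by smoothness. A lift of the bundle to $W_{e+1}(k)$ could be framed, and would give a point of $U$ with values in a ring in which $p^e\neq0$. For the second statement, take for $Y$ a model over $\ZZ$ of an affine open subset of the variety.
\end{proof}

\subsection{Stable bundles on projective space}

We use one further known result.

\begin{theorem}[\cite{Co,MM}]\label{thm:syz}
Let $d\geq3$ and $q\geq1$. Over any algebraically closed field, the kernel of the evaluation map $H^0(\PP^d,\OO(q))\otimes\OO(-q)\to\OO$ is slope stable.
\end{theorem}

Number the rays of $\PP^d$ by $0,\dots,d$. For $a\in\ZZ^{d+1}$, write $\OO(a)=\OO(\sum a_\rho D_\rho)$. Let $Q\subset\ZZ_{\geq0}^{d+1}$ be the set of exponents of monomials of degree $q$. The exponents of pure powers are called \emph{vertices}. The bundle in Theorem~\ref{thm:syz} is the kernel $\cK_0$ of $\bigoplus_{b\in Q}\OO(-b)\to\OO$. Over a field $k$, its fibre is the hyperplane $K_0\subset k^Q$ of vectors with sum zero. Its steps are
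\[
K_0^{\rho,h}=K_0\cap k^{\{b\in Q\,:\,b_\rho\leq h\}}\qquad(0\leq\rho\leq d,\ \ 0\leq h<q),
\]
each of weight one.

\begin{proof}[Proof of the second part of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:real}, there is a family $\cE$ over some $S$ which realizes $Y$. Let $r$ be its rank and $E$ its fibre at the identity. After a twist, we may assume that $E^\rho(0)=E$ for all $\rho$. We first replace $\cE$ by a syzygy bundle, and then reweight.

\medskip
\emph{The syzygy bundle.} Choose $q$ so that $Q$ contains $r+1$ elements $b^0,\dots,b^r$ which are not vertices. Choose an injection $\iota\colon Q\to\ZZ_{\geq0}$. For $b\in Q$ and $1\leq t\leq r$, define $\epsilon^{b,t}\in\ZZ^{d+1}$ as follows.
\begin{itemize}
\item Let $b$ be the exponent of $x_j^q$. Choose $\epsilon^{b,1},\dots,\epsilon^{b,r}$ with $j$-th coordinate zero, so that each member of $\cE$ is isomorphic to $\bigoplus_t\OO(\epsilon^{b,t})$ on the chart $x_j\neq0$. These vectors are determined by $\Psi$, and their entries are nonnegative.
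\item If $b$ is not a vertex, put $\epsilon^{b,t}=(-r\iota(b)-t,0,\dots,0)$.
\end{itemize}
For a large integer $N$, put
\[
a^{b,t}=-Nb+\epsilon^{b,t},\qquad \cG=\bigoplus_{b,t}\OO(a^{b,t}).
\]
We take $N$ larger than the difference of any two entries of the vectors $\epsilon^{b,t}$. By Serre duality and Serre vanishing, and because $S$ is of finite type, we may also assume that
\begin{equation}\label{eq:serre}
\Ext^i(\cE_s,\cG)=0\qquad(i=0,1,2)
\end{equation}
at all points $s$ of $S$. The same then holds after any base change.

We have $\Hom(\OO(a),\cE)=\bigcap_\rho E^\rho(a_\rho)$. For $a=a^{b,t}$, at least one term of this intersection is all of $E$. The remaining rays lie in a common cone, so the intersection is a vector bundle on $S$ whose formation commutes with base change. If $b$ is not a vertex, it equals $E$. Thus maps $g\colon\cG\to\cE$ are parametrized by a vector bundle on $S$, and are given by vectors $g_{b,t}\in E$. Let $S_1$ be the open subset of its total space on which
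\begin{itemize}
\item $g$ is surjective;
\item for each $b$, the vectors $g_{b,1},\dots,g_{b,r}$ form a basis of $E$;
\item any $r$ of the vectors $g_{b^0,1},\dots,g_{b^r,1}$ are independent.
\end{itemize}
At a geometric point of $S$, we can take for each vertex a basis which splits the filtrations on the corresponding chart. This makes $g$ surjective on that chart. The other vectors can be chosen freely. Hence $S_1\to S$ is smooth and surjective.

We claim that the family $\cK=\ker g$ over $S_1$ realizes $Y$. By \eqref{eq:van} and \eqref{eq:serre}, we have $\Ext^1(\cK,\cG)=0$ at every point. Given a lift of $\cK$ along a small extension, the inclusion into $\cG$ therefore lifts. Its cokernel is a lift of $\cE$, which is induced by a lift of the point of $S$. The quotient map then gives a lift of the point of $S_1$. This proves the first condition of Definition~\ref{def:real}.

For the second condition, \eqref{eq:serre} shows that an isomorphism between two members of $\cK$ extends uniquely to an endomorphism of $\cG$. By uniqueness this is an automorphism. It induces an isomorphism between the corresponding members of $\cE$, so the two points have the same image in $Y$.

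\medskip
\emph{Two kinds of steps.} Fix a geometric point of $S_1$, with residue field $k$. The bases $(g_{b,t})_t$ identify the fibre of $\cG$ with $E^Q$, and the fibre of $\cK$ with $K=K_0\otimes E$. The subspace $K^\rho(i)$ is the intersection of $K$ with the span of the basis vectors $(b,t)$ for which $a^{b,t}_\rho\geq i$.

By the choice of $N$, each subspace $K_0^{\rho,h}\otimes E$ is a step of $\cK$ on the ray $\rho$. Call these steps \emph{coarse}.

Next let $b=b^l$ with $0\leq l\leq r$, and consider $W_l=K^0(a_0^{b,1})$. By the definition of the vectors $\epsilon^{b',t}$,
\[
W_l=K\cap\bigl(E^{Q_l}\oplus k\,g_{b,1}\bigr),
\]
where the last summand lies in the copy of $E$ indexed by $b$. Here $Q_l$ consists of the $b'$ with $b'_0<b_0$, together with those $b'$ with $b_0'=b_0$ which are vertices or satisfy $\iota(b')<\iota(b)$. It contains the exponent of $x_1^q$, so it is nonempty. Call the steps $W_l$ \emph{fine}. For a nonzero subspace $F\subseteq E$,
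\[
\dim\bigl((K_0\otimes F)\cap W_l\bigr)=(|Q_l|-1)\dim F+\dim(F\cap k\,g_{b^l,1}).
\]
If $F$ is proper, it contains at most $\dim F$ of the $r+1$ vectors $g_{b^l,1}$. Hence
\begin{equation}\label{eq:fine}
\sum_{l=0}^r\delta_{W_l}(K_0\otimes F)\leq\frac1{\dim K_0}\Bigl(1-\frac{r+1}r\Bigr)<0\qquad(0\neq F\subsetneq E).
\end{equation}

\medskip
\emph{Reweighting.} Let $w$ be a large integer. Give every step weight one, then add $w^2$ to the weight of each coarse step and $w$ to the weight of each fine step. The positions of these steps in the filtrations depend only on $\Psi$, so this is a reweighting of the whole family.

All divisors $D_\rho$ have degree one. For a proper nonzero subspace $F'\subset K$, the left side of \eqref{eq:stab} is now
\[
w^2\sum_{W\text{ coarse}}\delta_W(F')+w\sum_{l=0}^r\delta_{W_l}(F')+\sum_{\text{all steps }W}\delta_W(F').
\]
The first sum is the left side of \eqref{eq:stab} for the bundle $\cK_0\otimes E$. By Theorem~\ref{thm:syz}, this bundle is a sum of copies of one stable bundle. It is therefore semistable, and its saturated subsheaves of the same slope are the bundles $\cK_0\otimes F$. So the first sum is negative unless $F'=K_0\otimes F$. In that case it is zero, and the second sum is negative by \eqref{eq:fine}.

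The three sums take values in a finite set which depends only on $d$ and $\dim K$. Thus one sufficiently large $w$ gives \eqref{eq:stab} for all $F'$, at all geometric points of $S_1$. The reweighted family realizes $Y$ and consists of stable bundles by Lemma~\ref{lem:stab}. Lemma~\ref{lem:descent} completes the proof.
\end{proof}

\subsection{Rank three on smooth fourfolds}

Here we put points and lines on the rays of a fan, as in \cite{Pa,No}. To keep the fan smooth, projective and four-dimensional, we repeat each of them on a connected set of rays.

\begin{proof}[Proof of Theorem~\ref{thm:rank3}]
Take a matroid as in Theorem~\ref{thm:mnev}. Adding a point which lies on no line spanned by the others changes $\Conf$ by a smooth surjective morphism. So we may assume that no three of the first four points are collinear.

Let $G$ be the bipartite incidence graph of the points and the rank two flats of the matroid. Let $Z$ be the scheme parametrizing a point of $\PP^2$ for each point and a line for each flat, subject to the incidences in $G$. Then $\Conf$ is the open subscheme of $Z$ on which the bases of the matroid are independent.

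Embed $G$ in $\RR^3$ with straight edges, and identify $\RR^3$ with an open hemisphere of the unit sphere in $\RR^4$. For a vertex $v$ of $G$, let $K_v$ be the union of $v$ and the closed half-edges at $v$. Two of these sets meet exactly when the vertices are adjacent. Choose $\eta>0$ so that disjoint sets $K_v$ have distance greater than $3\eta$.

There is a smooth projective fan in $\RR^4$ whose cones meet the sphere in sets of diameter less than $\eta$. Indeed, the fan of a sufficiently fine rational hyperplane arrangement is projective, being the normal fan of a zonotope. It has a smooth projective refinement by \cite[Theorem 11.1.9]{CLS}. Let $X$ be the corresponding toric fourfold.

Give a ray the \emph{label} $v$ if it belongs to a cone which meets $K_v$. The labels have the following properties.
\begin{enumerate}
\item Any two distinct labels on the rays of one cone are adjacent in $G$, by the choice of $\eta$. So a cone carries at most one point and at most one line, and these are incident.
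\item Any two rays with label $v$ are joined by a sequence of rays with label $v$ in which consecutive rays lie in a common cone. This holds because $K_v$ is connected.
\item For each edge of $G$, some ray carries both of its labels.
\end{enumerate}

Given a point of $Z$, let $E_v\subset\OO^3$ be the subbundle corresponding to $v$. Attach to each ray $\rho$ the filtration whose steps are the $E_v$ with $v$ a label of $\rho$, with arbitrary positive weights $w(\rho,v)$. By the first property, these filtrations split on each cone. They define a toric bundle of rank three, whose $\Psi$ does not depend on the point of $Z$.

The rank conditions of Theorem~\ref{thm:payne} for this $\Psi$ say exactly that, on each cone, subbundles with the same label are equal and the point is contained in the line. By the second and third properties, $\M_\Psi\cong Z$ as schemes. Let $U\subseteq\M_\Psi$ correspond to $\Conf$. It has a smooth surjective morphism to $Y$.

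It remains to choose the weights for a given polarization. The left side of \eqref{eq:stab} is
\[
\sum_vw_v\,\delta_{E_v}(F),\qquad\text{where}\quad w_v=\sum_\rho w(\rho,v)\deg D_\rho .
\]
For large $w$, we can arrange that $w_v=w+O(1)$ for the first four points and $w_v=O(1)$ for all other vertices. A proper nonzero subspace $F$ contains at most $\dim F$ of these four points. The sum is therefore at most $w(1-\frac43)+O(1)$, which is negative for large $w$. By Lemma~\ref{lem:stab}, all bundles in $U$ are stable.
\end{proof}

\end{document}
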